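\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumptions}[theorem]{Assumptions}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\fA}{\mathfrak A}

\begin{document}
\title{Higher order Tracy--Widom distributions\\ without unitary invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
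\maketitle

\begin{abstract}
We consider Hermitian random matrices whose density is the product of an invariant weight $e^{-n\tr V(M)}$ and a separate weight for each entry. In general these matrices have neither independent entries nor an explicit eigenvalue density. We prove that, if the entry weights are even and lie below a threshold independent of $n$, the law of the spectrum is contiguous to that of a unitary ensemble whose potential differs from $V$ by an analytic function. We also bound the total variation distance between the two eigenvalue processes on short intervals. No regularity of the equilibrium measure is needed. It follows that the higher order Tracy--Widom distributions of Claeys, Its and Krasovsky are stable under such perturbations: the $k$-th of them is obtained after adjusting $2k$ coefficients of $V$. For Wigner matrices in our class, the whole spectrum is contiguous to that of the GUE, and the two agree in total variation on every shrinking interval.
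\end{abstract}

\section{Introduction}

The unitary ensemble with potential $V$ is the probability measure
\begin{equation}\label{UE}
Z_n^{-1}e^{-n\tr V(M)}\,dM
\end{equation}
on Hermitian $n\times n$ matrices. Its eigenvalues form a determinantal process. Let $p_j$ be the orthonormal polynomials for the weight $e^{-nV}$ and $\psi_j=p_je^{-nV/2}$. The correlation kernel is
\begin{equation}\label{CD}
K_n(x,y)=\mathsf a_n\frac{\psi_n(x)\psi_{n-1}(y)-\psi_{n-1}(x)\psi_n(y)}{x-y},\qquad \mathsf a_n=\int x\,\psi_n\psi_{n-1}\,dx .
\end{equation}

If $V$ is real analytic, the equilibrium density vanishes at its right endpoint with an exponent $2k+\frac12$, $k=0,1,\dots$ \cite{DKM,DKMVZ}. For $k=0$ the largest eigenvalue follows the Tracy--Widom law. For general $k$, following predictions in \cite{BB,BMP}, Claeys, Its and Krasovsky \cite{CIK} studied the distribution functions $\det(I-K_s^{(k)})$, where $K^{(k)}_s$ acts on $L^2(s,\infty)$ with kernel
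\begin{equation}\label{Kk}
K^{(k)}(u,v;t)=\frac{\Phi_1(u)\Phi_2(v)-\Phi_1(v)\Phi_2(u)}{-2\pi i(u-v)},\qquad t=(t_0,\dots,t_{2k-1})\in\mathbb R^{2k}.
\end{equation}
Here $(\Phi_1,\Phi_2)^T$ is the entire function which coincides on the positive axis with the first column of a solution of the following Riemann--Hilbert (RH) problem.

\subsubsection*{RH problem for $\Phi$}
\begin{itemize}
\item[(a)] $\Phi(\zeta;t)$ is a $2\times2$ matrix, bounded near $0$ and analytic off the rays $\arg\zeta=0,\ \pi,\ \pm\frac{4k+2}{4k+3}\pi$. The rays are oriented from left to right.
\item[(b)] The jump $\Phi_-^{-1}\Phi_+$ is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on the positive axis, $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the negative axis, and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ on the other two rays.
\item[(c)] As $\zeta\to\infty$, $\Phi=\zeta^{-\sigma_3/4}N(I+O(\zeta^{-1/2}))e^{-\theta\sigma_3}$, where $\sigma_3=\diag(1,-1)$,
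\[
N=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}e^{-\pi i\sigma_3/4},\qquad
\theta(\zeta;t)=\frac{2\,\zeta^{2k+3/2}}{4k+3}-2\sum_{j=0}^{2k-1}\frac{(-1)^jt_j}{2j+1}\zeta^{j+1/2}.
\]
\end{itemize}
Every real $t$ has a complex neighborhood in which this problem has a solution that is analytic in $t$ and satisfies (c) uniformly \cite{CV1}, \cite[Section 2]{C}.

The paper \cite{CIK} expresses $\det(I-K_s^{(k)})$ through the Painlev\'e II hierarchy and gives its large gap asymptotics. The constant in those asymptotics was found in \cite{DLXYZ}. Convergence of $K_n$ to $K^{(k)}$ was proved in \cite{CV2} for $k=1$, and in \cite{DDL} for a class of potentials with general $k$.

These limit theorems rest on the exact eigenvalue density of \eqref{UE}. The classical Tracy--Widom law needs no such formula: it holds for Wigner matrices \cite{S} and for matrices with rapidly decaying correlations \cite{AEKS}. Those models, however, have only square root edges \cite{AEK}. It is therefore natural to ask whether the laws with $k\ge1$ are universal in the same sense, or whether they disappear once unitary invariance is broken.

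We study this question for the ensembles
\begin{equation}\label{model}
\PP_n(dM)=\frac1{Z_n}\exp\Big(-n\tr V(M)-\sum_{i\le j}w_{ij}(\sqrt n\,M_{ij})\Big)\,dM .
\end{equation}
For $w=0$ this is \eqref{UE}, and for quadratic $V$ the entries are independent. In general the two terms in the exponent have the same order $n^2$, and neither structure remains.

\subsection{Statement of results}

\begin{assumptions}\label{ass:w}
The functions $w_{ij}:\mathbb C\to\mathbb R$ $(i<j)$ and $w_{ii}:\mathbb R\to\mathbb R$ are $C^4$ and may depend on $n$. Their partial derivatives of orders $2$, $3$ and $4$ are bounded by $\ep$. Moreover $w_{ij}(-z)=w_{ij}(z)$ for $i<j$, and $|w_{ii}'(0)|\le\ep\sqrt n$.
\end{assumptions}

This allows non-Gaussian weights, a variance profile and a diagonal external source, in any combination. The number $\ep$ will be small but independent of $n$. The potential is assumed to be continuous and to satisfy, for some $\gamma\ge1$,
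\begin{equation}\label{growth}
V(x)\ge x^2/\gamma-\gamma\quad\text{on }\mathbb R,\qquad V(x)\le\gamma\quad\text{on }[-1,1].
\end{equation}

\subsubsection{Comparison with a unitary ensemble}

For two point processes and an interval $\cI$, let $d_\cI$ be the total variation distance between their restrictions to $\cI$.

\begin{theorem}\label{thm:main}
For each $\gamma$ there is $R_0$, and for each $R\ge R_0$ there are $\ep_0,C>0$, with the following property. Let $n\ge2$, let $V$ satisfy \eqref{growth}, and let Assumptions \ref{ass:w} hold with $\ep\le\ep_0$. Then there is a function $\Psi$, analytic in $|z|<3R$ and real on the real axis, with $\Psi(0)=0$ and $|\Psi'|\le C\ep$, for which {\rm(a)} and {\rm(b)} below hold. In these statements $\QQ_n$ is the eigenvalue law of the unitary ensemble with potential $V+\Psi$, restricted to $\|M\|\le R$.
\begin{itemize}
\item[\rm(a)] $\PP_n(\|M\|>R)\le Ce^{-n}$. Conditionally on $\|M\|\le R$, the eigenvalues of \eqref{model} have a density $\rho$ with respect to $\QQ_n$, and
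\[
\int(\rho^2+\rho^{-2})\,d\QQ_n\le C .
\]
\item[\rm(b)] For every interval $\cI\subset[-R,R]$,
\begin{equation}\label{TV}
d_\cI(\PP_n,\QQ_n)\le C\big(|\cI|+m_n(\cI)\big)^{1/8}+Ce^{-n},\qquad m_n(\cI)=\int_\cI(\psi_n^2+\psi_{n-1}^2)\,dx,
\end{equation}
where the $\psi_j$ belong to the weight $e^{-n(V+\Psi)}$ on $[-R,R]$.
\end{itemize}
\end{theorem}

By (a), the two spectra are mutually contiguous: the same sequences of events have vanishing probability. The measure $m_n$ has mass $2$, so the bound \eqref{TV} is small for most short intervals whatever $V$ is. It is small for all of them if the weak limit points of $m_n$ have no atoms.

\begin{remark}\label{rem:converse}
One can also prescribe the unitary ensemble. Given $\widetilde V$ satisfying \eqref{growth}, the proof produces $\Psi$ such that (a) and (b) hold with $V=\widetilde V-\Psi$, where $\Psi$ is continued by constants outside $[-R,R]$. Hence every local limit of a unitary ensemble, at a point where $m_n$ does not concentrate, also occurs in \eqref{model}.
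\end{remark}

\subsubsection{Higher order Tracy--Widom distributions}

\begin{assumptions}\label{ass:V}
$V$ is real analytic on $\mathbb R$, and $\liminf_{|x|\to\infty}V(x)/(x^2+x^{2k})>0$. Its equilibrium measure has density
\[
\frac1{2\pi}(x-\alpha_0)^{1/2}(\beta_0-x)^{2k+1/2}q(x),\qquad \alpha_0\le x\le\beta_0,
\]
with $q$ analytic and positive on $[\alpha_0,\beta_0]$. The variational inequality is strict outside this interval.
\end{assumptions}

\begin{theorem}\label{thm:edge}
Let $k\ge0$ and let $V$ satisfy Assumptions \ref{ass:V}. There are $\ep_0,c_0,C>0$, depending only on $V$, such that the following holds. Fix $t\in\mathbb R^{2k}$ and $\ep\le\ep_0$, and for each $n$ take any weights satisfying Assumptions \ref{ass:w}. Then there are real numbers $T_{1,n},\dots,T_{2k,n},\beta_n,c_n$ with
\[
\limsup_{n\to\infty}\Big(\sum_j|T_{j,n}|+|\beta_n-\beta_0|+|c_n-c_0|\Big)\le C\ep
\]
such that, in the ensemble \eqref{model} with potential $V(x)+\sum_{j=1}^{2k}T_{j,n}x^j$,
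\begin{equation}\label{limit}
\lim_{n\to\infty}\PP_n\Big(c_nn^{\frac2{4k+3}}(\lb_{\max}-\beta_n)<s\Big)=\det(I-K_s^{(k)}),\qquad s\in\mathbb R .
\end{equation}
Under the same scaling, the eigenvalues converge to the determinantal process with kernel $K^{(k)}(\cdot,\cdot\,;t)$. Furthermore, $d_{\cI_n}(\PP_n,\QQ_n)\to0$ whenever $|\cI_n|\to0$.
\end{theorem}

The kernel has $2k$ parameters, so some adjustment of $V$ is part of the double scaling limit even for $w=0$. The theorem says that no further parameter is needed to compensate for the $n(n+1)/2$ functions $w_{ij}$. For $k=0$ nothing is adjusted, and we obtain Tracy--Widom universality for \eqref{model} with a fixed one-cut regular potential.

\begin{example}
The potential $V(x)=\frac1{20}x^4-\frac4{15}x^3+\frac15x^2+\frac85x$ satisfies Assumptions \ref{ass:V} with $k=1$ \cite{CV2,CIK}. Take $w_{ij}(z)=\ep\cos(\operatorname{Re}z)$. After a small change of the linear and quadratic terms of $V$, the largest eigenvalue fluctuates on the scale $n^{-2/7}$ with limit law $\det(I-K_s^{(1)})$.
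\end{example}

\subsubsection{Wigner matrices}

For Wigner matrices the correction $\Psi$ can be removed.

\begin{theorem}\label{thm:wigner}
Let $V(x)=x^2/2$, and let Assumptions \ref{ass:w} hold with $\ep$ below a suitable absolute constant. Suppose that $\E M_{ii}=0$ and that $\E|M_{ij}|^2=1/n$ for $i\ne j$. Then the joint law of all eigenvalues of $M$ and that of the GUE are mutually contiguous. Moreover $d_{\cI_n}(\PP_n,{\rm GUE})\to0$ whenever $|\cI_n|\to0$.
\end{theorem}

The intervals may contain any number $o(n)$ of eigenvalues, and the statistics may be arbitrary bounded measurable functions. The usual universality theorems, such as \cite{S,EPRSY,TV}, allow far more general entries but concern weak convergence of local statistics. The condition $|\cI_n|\to0$ cannot be omitted, since the limiting variance of $\tr M^2$ depends on the fourth moment of the entries.

\begin{remark}
Some restriction on $\ep$ is necessary in Theorem \ref{thm:main}. A diagonal source of order one can create a cubic root zero of the density \cite{BH}, which no analytic potential does \cite{DKM}. Evenness cannot simply be dropped either, because $w_{ij}(z)=\ep\operatorname{Re}z$ produces an eigenvalue of order $\ep\sqrt n$ when $V$ is quadratic. We do not compute $\Psi$ outside the Wigner case, so the coefficients $T_{j,n}$ are not explicit.
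\end{remark}

\begin{remark}
The closest earlier result known to us is due to Figalli and Guionnet \cite{FG}. They integrate out the eigenvectors in weakly coupled several-matrix models with polynomial interaction, and prove universality in the bulk and at regular edges. The use of curvature and integration by parts on the unitary group follows \cite{CGM,GN}. The weights in \eqref{model} are not traces of polynomials, and they vary on the scale $n^{-1/2}$. We treat them by solving a matrix equation attached to a single eigenvector. In place of the transport maps of \cite{FG} we use correlation inequalities, which hold for any potential.
\end{remark}

\subsubsection*{Outline for the rest of the paper}
Section \ref{sec:orbit} determines, up to a bounded error, the force which the entry weights exert on each eigenvalue. Section \ref{sec:compare} shows that a bounded force does not affect local statistics, and proves Theorem \ref{thm:main}. Theorem \ref{thm:edge} is proved in Section \ref{sec:edge}, and Theorem \ref{thm:wigner} in Section \ref{sec:wigner}.

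\section{The integral over the unitary group}\label{sec:orbit}

We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, $\tau=\frac1n\tr$, and $\circ$ for the entrywise product. In this section $R\ge2$ is fixed, constants depend only on $R$, and $\ep$ is small in terms of $R$. Put
\[
W(M)=\frac1n\sum_{i\le j}w_{ij}(\sqrt nM_{ij}),\qquad
\cZ(\lb)=\int_{SU(n)}e^{-nW(U\diag(\lb)U^*)}\,dU .
\]
The eigenvalue density of \eqref{model} is proportional to
\begin{equation}\label{jpdf}
\cZ(\lb)\prod_{a<b}(\lb_a-\lb_b)^2\prod_ae^{-nV(\lb_a)} .
\end{equation}

\begin{proposition}\label{prop:force}
For $\lb\in[-R,R]^n$ there is a function $F_\lb(z)$, analytic in $|z|<3R$, real for real $z$ and $C^1$ in $\lb$, such that for every $a$
\begin{equation}\label{force}
|F_\lb(z)|\le C\ep,\qquad
\big|\partial_{\lb_a}\log\cZ(\lb)+nF_\lb(\lb_a)\big|\le C\ep,\qquad
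n|\partial_{\lb_a}F_\lb(z)|\le C\ep .
\end{equation}
\end{proposition}

For a function $f$ of a Hermitian matrix, $df[A]$ denotes the derivative in the direction $A$, extended complex linearly to all matrices $A$. Then
\begin{equation}\label{derivs}
dW[A]=\tr(BA),\qquad dB[A]=J\circ A+L\circ A^T,\qquad dJ[A]=\sqrt n\,\big(J'\circ A+(J'\circ A)^T\big).
\end{equation}
Here $B,J,L,J'$ are Hermitian. For $i<j$ their entries are
\[
n^{-1/2}\bar\partial w_{ij},\qquad \partial\bar\partial w_{ij},\qquad \bar\partial^2w_{ij},\qquad \partial^2\bar\partial w_{ij},
\]
evaluated at $\sqrt nM_{ij}$. On the diagonal they are $n^{-1/2}w_{ii}'$, $w_{ii}''$, $0$, $\frac12w_{ii}'''$. The $(i,j)$ entries of $J,L,J'$ are $O(\ep)$, with derivatives $O(\ep\sqrt n(|A_{ij}|+|A_{ji}|))$. For $\|M\|\le R$ we also have $B_{ii}=O(\ep)$.

Call a matrix function $P$ \emph{equivariant} if $P(DMD)=DP(M)D$ for every diagonal matrix $D$ of signs. By evenness, $B$ and $J'$ are equivariant, while $W$, $J$ and $L$ are unchanged under $M\mapsto DMD$.

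\subsection{Concentration on the group}

Fix $\lb\in[-R,R]^n$, put $M=U\diag(\lb)U^*$, and let $\nu=\cZ(\lb)^{-1}e^{-nW(M)}dU$. We give $SU(n)$ the Hilbert--Schmidt metric, so that $U\mapsto M$ is $2R$-Lipschitz.

\begin{lemma}\label{lem:LSI}
There is a probability measure $\tilde\nu$ on $SU(n)$, with $\nu\le2\tilde\nu$, under which the law of $M$ is invariant under $M\mapsto DMD$. For real Lipschitz $f$ and $q\ge2$,
\begin{equation}\label{conc}
\E_{\tilde\nu}e^{f-\E_{\tilde\nu}f}\le e^{2\|\nabla f\|_\infty^2/n},\qquad
\|f-\E_{\tilde\nu}f\|_{L^q(\tilde\nu)}\le C\sqrt{q/n}\,\|\nabla f\|_{L^q(\tilde\nu)} .
\end{equation}
For a suitable $C_1$, the event $\Omega=\{\|B\|\le C_1\ep,\ \|J'\|\le C_1\ep\sqrt n\}$ satisfies $\tilde\nu(\Omega^c)\le e^{-n}$.
\end{lemma}

\begin{proof}
The function $W_1=W+C\ep\|M\|_2^2$ is convex. On the orbit it differs from $W$ by a constant. Let $\vartheta=1/(16R)$ and
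\[
\widetilde W(M)=\inf_{M'=M'^*}\{W_1(M')+\vartheta\|M-M'\|_1\}.
\]
Then $\widetilde W\le W_1$, with equality wherever $\|\nabla W_1\|\le\vartheta$. For small $\ep$ this includes $M=0$ and the event $\Omega$. Thus $\widetilde W$ is finite. It is convex, $\vartheta$-Lipschitz for the trace norm, and invariant under sign conjugations. Let $\tilde\nu$ have density proportional to $e^{-n\widetilde W(M)}$.

For Hermitian $A$, the curve $M_s=e^{isA}Me^{-isA}$ satisfies $\|M_s''\|_1\le4R\|A\|_2^2$. Hence
\[
\widetilde W(M_s)+\widetilde W(M_{-s})\ge2\widetilde W\Big(\frac{M_s+M_{-s}}2\Big)\ge2\widetilde W(M)-\frac{s^2}4\|A\|_2^2 .
\]
This bound survives mollification on the group, and the Ricci curvature of $SU(n)$ is $n/2$. The Bakry--\'Emery criterion \cite[Section 4.4]{AGZ} gives ${\rm Ent}_{\tilde\nu}(f^2)\le\frac8n\E_{\tilde\nu}|\nabla f|^2$. The two inequalities \eqref{conc} are standard consequences, due to Herbst and to Aida and Stroock \cite{AS}.

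Under $\tilde\nu$, the off-diagonal entries of an equivariant matrix have mean zero. For a unit vector $x$, the functions $x^*Bx$ and $n^{-1/2}x^*J'x$ therefore have mean $O(\ep)$. Their Lipschitz constants are $O(\ep)$. A union bound over a $\frac14$-net of size $9^{2n}$ gives $\tilde\nu(\Omega^c)\le e^{-n}$. Finally, $e^{-nW_1}\le e^{-n\widetilde W}$ with equality on $\Omega$, so $\nu\le\tilde\nu/\tilde\nu(\Omega)\le2\tilde\nu$.
\end{proof}

Let $\fA$ be the Banach algebra of equivariant $C^1$ maps $P:\{M=M^*,\ \|M\|\le R\}\to\mathbb C^{n\times n}$, with norm
\[
\|P\|_\fA=\sup_M\|P(M)\|+\sup_{M,\ A\ne0}\frac{\|dP[A]\|_2}{\|A\|_2} .
\]
It contains $M$. The maps $P\mapsto P^T$ and $P\mapsto\tau(P)I$ do not increase the norm. For entrywise multiplication by $J$ or $L$ we have the following bound in the mean.

\begin{lemma}\label{lem:had}
For $P\in\fA$, $\ \E_\nu(\|J\circ P\|+\|L\circ P\|)\le C\ep\|P\|_\fA$.
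\end{lemma}

\begin{proof}
We may take $\|P\|_\fA=1$ and work under $\tilde\nu$. The diagonal contributes $O(\ep)$. Let $X$ be the off-diagonal part of $J\circ P$ or of $L\circ P$; it has mean zero. For $x,y$ in the unit ball of $\mathbb C^n$ put
\[
\mu=|x|_\infty|y|_\infty,\qquad h=\Big(\sum_{i\ne j}|x_i|^2|y_j|^2|P_{ij}|^2\Big)^{1/2}.
\]
By \eqref{conc}, $\E|P_{ij}|^2\le C/n$ for $i\ne j$. Since $h$ is $C\mu$-Lipschitz, $\|h\|_{L^q}\le Cn^{-1/2}(1+\mu\sqrt q)$. The gradient of $x^*Xy$ is at most $C\ep(1+\sqrt n\,h)$. Another application of \eqref{conc} gives
\begin{equation}\label{bern}
\|x^*Xy\|_{L^q}\le C\ep n^{-1/2}(\sqrt q+\mu q).
\end{equation}

For $s=1,2,4,\ldots\le n$, let $\mathcal X_s$ consist of the vectors of length at most $1$ with at most $2s$ nonzero coordinates. Let $\mathcal Y_s$ consist of the vectors with at most $s$ nonzero coordinates, each of modulus at most $s^{-1/2}$. Split two unit vectors into dyadic blocks according to the ranks of the moduli of their coordinates. Pair each block of one vector with the sum of the blocks of the other up to the same level. This shows that
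\[
\|X\|\le\sum_s\ \sup_{x\in\mathcal X_s,\,y\in\mathcal Y_s}\big(|x^*Xy|+|y^*Xx|\big).
\]
For fixed supports, $\mathcal X_s$ and $\mathcal Y_s$ are unit balls of norms. At the cost of a factor $2$, we replace them by $\frac14$-nets for these norms. This leaves at most $e^q$ pairs, with $q=Cs\log(2n/s)$, and each pair has $\mu\le s^{-1/2}$. By \eqref{bern}, the $s$-th supremum has mean at most $C\ep\sqrt{s/n}\log(2n/s)$. The sum over dyadic $s$ is $O(\ep)$.
\end{proof}

\subsection{A matrix equation}

Define a linear map on matrices, depending on $M$, by
\begin{equation}\label{defS}
\cS[P]_{lm}=\frac{\delta_{lm}}n\sum_jJ_{jl}P_{jj}+\frac1nL_{lm}P_{ml}.
\end{equation}
It is symmetric for the pairing $\tr(PP')$, and
\begin{equation}\label{Sbound}
\|\cS[P]\|\le C\ep n^{-1}\|P\|_1 .
\end{equation}
In particular it has norm $O(\ep)$ for each of the three matrix norms. Let $\dot\cS_A$ be given by \eqref{defS} with $dJ[A],dL[A]$ in place of $J,L$. The Cauchy--Schwarz inequality gives $\|\dot\cS_A[P]\|_2\le C\ep\|P\|\|A\|_2$. Thus $\cS$ also acts on $\fA$ with norm $O(\ep)$.

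Let $\chi$ be a smooth real function with $|\chi|\le3C_1\ep$, $|\chi'|\le1$, and $\chi(x)=x$ for $|x|\le2C_1\ep$. The matrix $\widetilde B=\chi(B)$, defined by functional calculus, satisfies $\|\widetilde B\|_\fA\le C\ep$. It equals $B$ near $\Omega$.

For $|z|<3R$ put $Z=z-M$ and consider the equation
\begin{equation}\label{fixed}
G=I-ZQ+\tau(ZQ)\,G,\qquad\text{where}\quad Q=(\widetilde B+\cS[GZ])\,G .
\end{equation}
On the ball $\|G\|_\fA\le2$, the right side is $I+O(\ep)$ and has Lipschitz constant $O(\ep)$. So there is a unique solution in this ball, and it is analytic in $z$. Write
\[
H=GZ,\qquad S=\cS[H],\qquad g=1-\tau(ZQ).
\]
Then $G-I$, $Q$, $S$ and $(g-1)I$ are $O(\ep)$ in $\fA$. Equation \eqref{fixed} and its trace give
\begin{equation}\label{ident}
gG+ZQ=I,\qquad G=\big(g+Z(\widetilde B+S)\big)^{-1},\qquad \tau(G)=1 .
\end{equation}

We differentiate these relations in a direction $A$, at a point where $\|B\|\le2C_1\ep$. With $X=dB+dS$ we obtain
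\begin{equation}\label{diff}
\begin{aligned}
dG&=GAQ-HXG-dg\,G^2,& dH&=dG\,Z-GA,\\
dQ&=QAQ+(I-QZ)XG-dg\,QG,\qquad& dg&=\tau(GAQ-HXG)/\tau(G^2),
\end{aligned}
\end{equation}
and
\begin{equation}\label{Xeq}
X=X_0+\cS[dH],\qquad X_0=dB[A]+\dot\cS_A[H].
\end{equation}

\subsection{Integration by parts}

Fix $a$, and let $u$ be the $a$-th column of $U$. Then $\partial_{\lb_a}M=uu^*$, so
\begin{equation}\label{dlogZ}
\partial_{\lb_a}\log\cZ=-n\,\E_\nu\,u^*Bu .
\end{equation}
Equation \eqref{fixed} was chosen so that this quadratic form can be replaced by a trace.

\begin{lemma}\label{lem:ibp}
Take $z=\lb_a$. There is a function $\mathcal E$ on $SU(n)$, with $\|\mathcal E\|_{L^2(\nu)}\le C\ep$, such that for every $C^1$ function $f(M)$
\begin{equation}\label{ibp}
\E_\nu\big[(n\,u^*Bu-\tr Q-\mathcal E)f\big]=\E_\nu\,df[ZQuu^*].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L_{ij}$ be the complexified generator of left translations in the direction $e_ie_j^*$. It acts on $M$ and on $uu^*$ by commutation with $e_ie_j^*$. Put $\Xi=Quu^*$. Since $u^*Z=0$, we have $[\Xi,M]=ZQuu^*$. Invariance of Haar measure gives $\sum_{ij}\int\mathcal L_{ij}(\Xi_{ij}fe^{-nW})\,dU=0$. This is \eqref{ibp}, if we define $\mathcal E$ by
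\begin{equation}\label{defE}
\sum_{ij}\mathcal L_{ij}\Xi_{ij}-n\,u^*BZQu=\tr Q-n\,u^*Bu+\mathcal E .
\end{equation}
Crude bounds give $|\mathcal E|\le C\ep n^3$ everywhere. It therefore suffices to show that $|\mathcal E|\le C\ep$ on $\Omega$.

Using $[e_iu^*,M]=Ze_iu^*$, we find
\[
\sum_{ij}\mathcal L_{ij}\Xi_{ij}=\tr Q-n\,u^*Qu+\sum_ie_i^*\,dQ[Ze_iu^*]\,u .
\]
Insert the formula for $dQ$ from \eqref{diff}. The term $QAQ$ contributes $n(1-g)u^*Qu$. By \eqref{ident}, $Z(I-QZ)=gH$. Hence, by cyclicity of the trace, the term $(I-QZ)XG$ contributes
\[
g\sum_le_l^*\big(dB[A_l]+dS[A_l]\big)v,\qquad\text{where}\quad A_l=He_lu^*,\quad v=Gu .
\]
Since $(A_l)_{pq}=H_{pl}\bar u_q$, equations \eqref{derivs} and \eqref{defS} give
\[
\sum_le_l^*dB[A_l]v=\sum_{l,m}\big(J_{lm}H_{ll}\bar u_m+L_{lm}H_{ml}\bar u_l\big)v_m=u^*SGu .
\]
Finally, $Q-SG=BG$ and $BZQ=B-gBG$. The terms $ng\,u^*BGu$ therefore cancel in \eqref{defE}, and
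\begin{equation}\label{Eexplicit}
\mathcal E=g\sum_le_l^*\cS[dH[A_l]]\,v+g\sum_le_l^*\dot\cS_{A_l}[H]\,v-dg[ZQGuu^*].
\end{equation}

The last term is $O(\ep n^{-1/2})$. For the others we use that $|v|$, $\|H\|$ and $\|dH[A_l]\|_2$ are bounded. In the first sum, the diagonal part of $\cS[dH[A_l]]$ has entries $O(\ep n^{-1/2})$, and $\sum_l|v_l|\le C\sqrt n$. The remaining part has norm $O(\ep/n)$. So this sum is $O(\ep)$.

In the second sum, the diagonal part of $\dot\cS_{A_l}[H]$ contributes
\[
n^{-1/2}\sum_{j,l}\big(J'_{jl}H_{jl}\bar u_l+J'_{lj}H_{ll}\bar u_j\big)H_{jj}v_l .
\]
The first half is $O(\ep)$, because $\sum_j|H_{jl}|\le C\sqrt n$ and $\sum_l|u_l||v_l|\le C$. The second half is at most $Cn^{-1/2}\|J'\|\le C\ep$. The off-diagonal part contributes at most
\[
C\ep n^{-1/2}\sum_{l,m}\big(|H_{ll}||u_m|+|H_{ml}||u_l|\big)|H_{ml}||v_m|\le C\ep ,
\]
by the same bounds together with $\sum_l|H_{ml}|^2\le C$.
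\end{proof}

\subsection{Proof of Proposition \ref{prop:force}}

Put $F_\lb(z)=\E_\nu\,\tau(Q(z))$. The first bound in \eqref{force} is clear. The second follows from \eqref{dlogZ} and Lemma \ref{lem:ibp} with $f=1$.

For the third, fix $z$ and let $f=\tr Q(z)$. We mark by a subscript $a$ the quantities evaluated at $\lb_a$ in place of $z$. Lemma \ref{lem:ibp} and \eqref{ident} give
\[
\partial_{\lb_a}\E_\nu f=\E_\nu\,df[uu^*]-\Cov_\nu(f,n\,u^*Bu)
=\E_\nu\,df[g_aG_auu^*]-\Cov_\nu(f,\tr Q_a+\mathcal E).
\]
Both $f$ and $\tr Q_a$ are $C\ep\sqrt n$-Lipschitz, so the last covariance is $O(\ep^2)$ by Lemma \ref{lem:LSI}. It remains to prove that
\begin{equation}\label{gradop}
\E_\nu\sup_{|x|=|y|=1}\big|df[xy^*]\big|\le C\ep .
\end{equation}

The contribution of $\Omega^c$ is $O(\ep\sqrt n\,e^{-n})$. On $\Omega$, the relations \eqref{diff} can be written as
\[
dH=\mathcal A_1[X]+\mathcal A_2[A],\qquad df[A]=\tr(P_1X)+\tr(P_2A),
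\]
with $\|P_1\|_\fA\le C$ and $\|P_2\|_\fA\le C\ep$. Each $\mathcal A_i$ is a sum of boundedly many maps $Y\mapsto P'YP''$ and $Y\mapsto\tau(P'Y)P''$, where $P',P''$ are bounded in $\fA$. The transposes $\mathcal A_i^t$ for the trace pairing have the same form. A Neumann series gives a solution of $P=P_1+\mathcal A_1^t[\cS[P]]$ with $\|P\|_\fA\le C$. Then \eqref{Xeq} yields
\[
df[A]=\tr(P\,dB[A])+\tr(P\,\dot\cS_A[H])+\tr\big((P_2+\mathcal A_2^t[\cS[P]])A\big).
\]
Take $A=xy^*$. The third term is $O(\ep)$. The first is at most $\|J\circ P^T\|+\|L\circ P^T\|$, which has mean $O(\ep)$ by Lemma \ref{lem:had}. The second is at most
\[
Cn^{-1/2}\|J'\|+C\ep n^{-1/2}\sum_{l,m}|P_{ml}||H_{ml}|\big(|A_{lm}|+|A_{ml}|\big).
\]
This is $O(\ep)$, because the matrix $(|P_{ml}||H_{ml}|)$ has bounded row and column sums. Thus \eqref{gradop} holds.

Finally, we replace $F_\lb(z)$ by $\frac12\big(F_\lb(z)+\overline{F_\lb(\bar z)}\big)$. It is then real on the real axis, and \eqref{force} is preserved. \qed

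\section{Comparison with a unitary ensemble}\label{sec:compare}

In this section configurations are ordered, $\lb_1\le\dots\le\lb_n$. Lipschitz constants refer to the norm $\sum_a|\lb_a|$.

\subsection{Concentration for an arbitrary weight}

\begin{lemma}\label{lem:FKG}
Let $\QQ$ be the law of $n$ ordered points in an interval of length $\ell$, with density proportional to $\prod_{a<b}(\lb_a-\lb_b)^2\prod_a\varpi(\lb_a)$. Here $\varpi\ge0$ is any continuous weight that is not identically zero. For every real $1$-Lipschitz function $f$ and every real $s$,
\[
\E\,e^{s(f-\E f)}\le e^{s^2\ell^2/4}.
\]
In particular $\Var f\le\ell^2/2$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_a\lb_a$, and let $\E^s$ refer to the measure proportional to $e^{s\Sigma}\QQ$. This measure has the same form as $\QQ$. Its density $p$, extended by zero outside the ordered chamber, satisfies $p(\lb\vee\lb')p(\lb\wedge\lb')\ge p(\lb)p(\lb')$, because $x\mapsto x_+^2$ is log-concave. By the FKG inequality \cite{KR}, increasing functions are positively correlated. Also, \eqref{CD} gives
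\[
\frac d{ds}\E^s\Sigma=\Var^s\Sigma=\frac12\iint(x-y)^2K_n(x,y)^2\,dx\,dy=\mathsf a_n^2\le\frac{\ell^2}4 .
\]

Let $s\ge0$, and let $\E_s$ refer to the measure proportional to $e^{sf}\QQ$. The functions $\Sigma\pm f$ are increasing. Hence, for any increasing $h$, both $\E_sh$ and $\E h$ lie between $\E^{-s}h$ and $\E^sh$. Taking $h=\Sigma\pm f$ and adding, we get
\[
|\E_sf-\E f|\le\E^s\Sigma-\E^{-s}\Sigma\le s\ell^2/2 .
\]
Integrate in $s$. For $s<0$, replace $f$ by $-f$.
\end{proof}

Dominating a Lipschitz function by $\Sigma$ is a device of Newman \cite{N}. For linear statistics, concentration with an arbitrary weight was proved by Breuer and Duits \cite{BD}.

\subsection{Perturbation by a bounded force}

\begin{proposition}\label{prop:bounded}
Let $\QQ$ be as in Lemma \ref{lem:FKG}, on $[-R,R]$. There is $\delta=\delta(R)>0$ with the following property. Let $E$ be a real $C^1$ function with $|\partial_{\lb_a}E|\le\kappa(\lb)$ for all $a$, where $\kappa$ is $\delta$-Lipschitz and $\E\kappa\le\kappa_0$. Put $\rho=e^{-E}/\E e^{-E}$. Then, with $C=C(R,\kappa_0)$, for every interval $\cI\subset[-R,R]$,
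\[
\E(\rho^2+\rho^{-2})\le C,\qquad d_\cI(\rho\,\QQ,\QQ)\le C\big(|\cI|+m_n(\cI)\big)^{1/8}.
\]
\end{proposition}

\begin{proof}
Let $E_0$ be a median of $E$. Let $d_\pm$ be the distance to the set $\{\pm(E-E_0)\le0,\ \kappa\le4\kappa_0\}$. Each of these sets has probability at least $\frac14$, so Lemma \ref{lem:FKG} gives $\E e^{cd_\pm^2}\le C$ for some $c=c(R)>0$. The ordered chamber is convex. Integration along a segment gives
\[
\pm(E-E_0)\le4\kappa_0d_\pm+\delta d_\pm^2 .
\]
For $\delta\le c/4$ we obtain $\E e^{2|E-E_0|}\le C$. This proves the first claim.

For the second, let $f$ be a function of the configuration in $\cI$, with values in $[0,1]$. We must bound $\Cov(f,\rho)$. For $r\ge1$ put
\[
\rho_r=\min(\rho,r)\,\min\big(1,(r+1-\kappa)_+\big).
\]
This function is $Cr^2$-Lipschitz. Since $\rho$ and $\kappa$ are bounded in $L^2$, we have $\E|\rho-\rho_r|\le C/r$.

Let $\cI'$ be the $\eta$-neighborhood of $\cI$ in $[-R,R]$, and let $\bar\rho$ be the conditional mean of $\rho_r$ given the points outside $\cI'$. The conditional law of the points inside $\cI'$ is again of the form in Lemma \ref{lem:FKG}. Therefore
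\[
\E|\rho_r-\bar\rho|\le Cr^2(|\cI|+\eta).
\]

Let $N_1$ count the points in $\cI$, and let $N_2$ count those outside $\cI'$. The functions $N_1\pm f$ and $rN_2\pm\bar\rho$ do not decrease when points are added. A determinantal process with Hermitian kernel is negatively associated: functions of this kind are nonpositively correlated when they depend on disjoint regions \cite{L}. We add the two inequalities with equal signs, and the two with opposite signs, as in \cite{PDL}. Together with \eqref{CD} this gives
\[
|\Cov(f,\bar\rho)|\le r|\Cov(N_1,N_2)|
=r\int_\cI\int_{[-R,R]\setminus\cI'}K_n(x,y)^2\,dy\,dx\le rR^2\eta^{-2}m_n(\cI).
\]
Altogether,
\[
|\Cov(f,\rho)|\le C\big(r^{-1}+r^2(|\cI|+\eta)+r\eta^{-2}m_n(\cI)\big).
\]
We may assume $\sigma=|\cI|+m_n(\cI)\le1$. Choose $r=\sigma^{-1/8}$ and $\eta=\sigma^{3/8}$.
\end{proof}

\subsection{Confinement of the spectrum}

\begin{lemma}\label{lem:confine}
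If $R\ge R_0(\gamma)$ and $\ep$ is small, then $\PP_n(\|M\|>R)\le Ce^{-n}$.
\end{lemma}

\begin{proof}
For $\lb\in\mathbb R^n$, let $\lb'$ be the nearest point of $[-R,R]^n$, and put $\Delta=\diag(\lb-\lb')$. Let $M'=U\diag(\lb')U^*$, and evaluate $B$ and $\widetilde B$ at $M'$. Taylor's formula gives
\[
W(M'+U\Delta U^*)\ge W(M')-\|\widetilde B\|\|\Delta\|_1-\|B-\widetilde B\|_2\|\Delta\|_2-C\ep\|\Delta\|_2^2 .
\]
The function $\|B-\widetilde B\|_2$ is $C\ep$-Lipschitz and vanishes on $\Omega$. Lemma \ref{lem:LSI}, applied at $\lb'$, therefore gives
\[
\cZ(\lb)\le2\widehat\cZ(\lb),\qquad \widehat\cZ(\lb):=\cZ(\lb')\,e^{C\ep n(\|\Delta\|_1+\|\Delta\|_2^2)} .
\]
Since $\widehat\cZ=\cZ$ on $[-R,R]^n$, it suffices to prove the lemma with $\widehat\cZ$ in place of $\cZ$ in \eqref{jpdf}.

Take the points unordered, and fix all but one of them. By \eqref{force}, moving the remaining point from $[-1,1]$ to $x$ increases $\log\widehat\cZ$ by at most $C\ep n(1+x^2)\le n(1+x^2)/(2\gamma)$. For a polynomial $p$ of degree less than $n$, the Chebyshev and Nikolskii inequalities give $p(x)^2\le n^2(2|x|)^{2n}\int_{-1}^1p^2$ when $|x|\ge1$. By \eqref{growth}, the conditional density at $x$ is thus at most
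\[
n^2(2|x|)^{2n}e^{-nx^2/(2\gamma)+3\gamma n}.
\]
For $|x|\ge R_0(\gamma)$ this is at most $e^{-2n-x^2}$. Integrate, and sum over the $n$ points.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Let $\mathcal K$ be the set of functions $\Psi$ analytic in $|z|<3R$ and real on the real axis, with $\Psi(0)=0$ and $|\Psi'|\le C\ep$, where $C$ is the constant in \eqref{force}. It is convex, and compact for uniform convergence on $|z|\le2R$. Let $\E_{V+\Psi}$ refer to the unitary ensemble on $[-R,R]$ with potential $V+\Psi$. The map $\Psi\mapsto\int_0^z\E_{V+\Psi}F_\lb$ is continuous from $\mathcal K$ to itself. By Schauder's theorem there is a solution of
\begin{equation}\label{selfcons}
\Psi'(z)=\E_{V+\Psi}\,F_\lb(z).
\end{equation}

We show that every solution of \eqref{selfcons} satisfies (a) and (b). By \eqref{jpdf}, $\rho$ is proportional to $e^{-E}$ with $E=-\log\cZ-n\sum_a\Psi(\lb_a)$. By \eqref{force},
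\begin{equation}\label{kappa}
|\partial_{\lb_a}E|\le\kappa(\lb):=C\ep+n\sup_{|z|\le R}|F_\lb(z)-\Psi'(z)|,
\end{equation}
and $\kappa$ is $C\ep$-Lipschitz. For each $z$, the variable $n(F_\lb(z)-\Psi'(z))$ is centered under $\QQ_n$. It has variance $O(\ep^2)$ by Lemma \ref{lem:FKG}. Cauchy's formula on $|z|=2R$ gives $\E\kappa^2\le C\ep^2$. The theorem now follows from Proposition \ref{prop:bounded} and Lemma \ref{lem:confine}.

For Remark \ref{rem:converse}, define $\Psi'=\E_{\widetilde V}F_\lb$. Then \eqref{selfcons} holds with $V=\widetilde V-\Psi$, which satisfies \eqref{growth} with $\gamma+1$ in place of $\gamma$. \qed

\section{The critical edge}\label{sec:edge}

Let $V$ satisfy Assumptions \ref{ass:V}. Choose $\gamma$ so that \eqref{growth} holds for $V+\sum_{j=1}^{2k}T_jx^j$ for all small $T$. Take $R\ge R_0(\gamma)$ with $[\alpha_0,\beta_0]\subset(-R,R)$. Fix a thin rectangle around $[-R,R]$ on whose closure $V$ is analytic. Norms of analytic functions below are supremum norms on this rectangle.

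\subsection{Choice of the parameters}

Put $\widetilde V=V+\Psi+\sum_jT_jx^j$. For $(\alpha,\beta)$ near $(\alpha_0,\beta_0)$, let $r(z)=\sqrt{(z-\alpha)(z-\beta)}\sim z$ and
\begin{equation}\label{defh}
h(z)=2-\frac1{2\pi i}\oint\frac{\widetilde V'(\xi)r(\xi)}{\xi-z}\,d\xi,
\end{equation}
where the contour surrounds $z$ and $[\alpha,\beta]$. By the residue theorem, $\frac12(\widetilde V'+h/r)$ continues analytically to $\mathbb C\setminus[\alpha,\beta]$ and behaves like $1/z$ at infinity. It is thus the derivative of
\[
\mathsf g(z)=\int_\alpha^\beta\log(z-x)\frac{h(x)\,dx}{2\pi\sqrt{(x-\alpha)(\beta-x)}} .
\]
The measure here has mass one but need not be positive. Such modified equilibrium measures are used in \cite{CV2}. Put
\begin{equation}\label{defphi}
\phi(z)=-\int_\beta^z\frac{h(\xi)}{2r(\xi)}\,d\xi=\sum_{j\ge0}\phi_j(z-\beta)^{j+1/2},
\end{equation}
where the series holds near $\beta$. Then $\widetilde V-2\mathsf g-2\phi$ is a constant $\mathsf l$.

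At the base point $\Psi=0$, $T=0$, $(\alpha,\beta)=(\alpha_0,\beta_0)$, the measure is the equilibrium measure of $V$, and $h=(z-\alpha_0)(\beta_0-z)^{2k+1}q$. Near this point $\phi_{2k+1}>0$, and we define
\[
c=\Big(\frac{4k+3}2\,\phi_{2k+1}\Big)^{2/(4k+3)}.
\]
Its value at the base point is $c_0$.

\begin{lemma}\label{lem:tune}
For $\Psi$ and $\eta\in\mathbb R^{2k}$ near $0$, the equations
\begin{equation}\label{tune}
h(\alpha)=0,\qquad \phi_{2k}=0,\qquad \phi_j=\eta_jc^{j+1/2}\quad(0\le j<2k)
\end{equation}
have a solution $(\alpha,\beta,T)$ which is a $C^1$ function of $(\Psi,\eta)$ and equals $(\alpha_0,\beta_0,0)$ at the origin.
\end{lemma}

\begin{proof}
Let $h_j$ be the Taylor coefficients of $h$ at $\beta$. The vector $(\phi_0,\dots,\phi_{2k})$ is obtained from $(h_0,\dots,h_{2k})$ by an invertible triangular matrix, and both vanish at the base point. By the implicit function theorem, it suffices to show that $(\alpha,\beta,T)\mapsto(h(\alpha),h_0,\dots,h_{2k})$ has an invertible differential there.

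From \eqref{defh},
\[
\partial_\alpha h(z)=-\frac{h(z)-h(\alpha)}{2(z-\alpha)},\qquad \partial_\beta h(z)=-\frac{h(z)-h(\beta)}{2(z-\beta)} .
\]
Hence, at the base point, varying $\alpha$ changes only $h(\alpha)$, at the rate $\frac12h'(\alpha_0)\ne0$. Varying $\beta$ changes only $h_{2k}$, at the rate $(2k+\frac12)h_{2k+1}\ne0$.

Adding $p=\sum T_jx^j$ changes $h$ by minus the polynomial part of $p'r$, which has degree at most $2k$. Suppose that $h_0,\dots,h_{2k-1}$ are unaffected. Then the change is a multiple of $(z-\beta_0)^{2k}$. This polynomial is nonnegative on the real line and the total mass is fixed, so the multiple is zero. Thus $T=0$, and the differential is invertible.
\end{proof}

Put $\omega=n^{2/(4k+3)}$ and choose
\begin{equation}\label{eta}
\eta_j=-\frac{2(-1)^jt_j}{2j+1}\,\frac{\omega^{j+1/2}}n,\qquad 0\le j<2k .
\end{equation}
These numbers tend to $0$. For small $\ep$ and large $n$, Lemma \ref{lem:tune} defines $T$ as a continuous function of $\Psi\in\mathcal K$. As in Section \ref{sec:proofmain}, Schauder's theorem gives $\Psi\in\mathcal K$ with $\Psi'=\E_{\widetilde V}F_\lb$, where $\widetilde V$ now includes $T=T(\Psi,\eta)$.

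Let $T_{j,n},\beta_n,c_n$ be the resulting values of $T_j,\beta,c$. They satisfy the bound in Theorem \ref{thm:edge}. Equation \eqref{selfcons} holds for the potential $V+\sum T_{j,n}x^j$. Thus (a) and (b) of Theorem \ref{thm:main} hold, with $\QQ_n$ the ensemble of $\widetilde V$.

\subsection{Asymptotics for the unitary ensemble}\label{sec:RH}

We apply the steepest descent analysis of \cite{DKMVZ,CV2} to the $n$-dependent potential $\widetilde V$. By compactness we may assume that $\Psi$ converges as $n\to\infty$. The limit solves \eqref{tune} with $\eta=0$. So the limit of $h$ has the form $(z-\alpha)(\beta-z)^{2k+1}\tilde q$, with $\tilde q=q+O(\ep)$. For small $\ep$, the limit therefore has positive density on $(\alpha,\beta)$, and satisfies the strict variational inequality on $[-R,R]\setminus[\alpha,\beta]$.

Let $\mathsf Y$ solve the RH problem of \cite{FIK} for the weight $e^{-n\widetilde V}$ on $[-R,R]$. Its jump is $\left(\begin{smallmatrix}1&e^{-n\widetilde V}\\0&1\end{smallmatrix}\right)$, and $\mathsf Yz^{-n\sigma_3}\to I$ at infinity. Form $e^{n\mathsf l\sigma_3/2}\,\mathsf Y\,e^{-n(\mathsf g+\mathsf l/2)\sigma_3}$ and open a lens around $(\alpha,\beta)$. The resulting matrix $\mathsf S$ has the jumps
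\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\e^{2n\phi}&1\end{pmatrix},\qquad
\begin{pmatrix}1&e^{-n(\phi_++\phi_-)}\\0&1\end{pmatrix}
\]
on $(\alpha,\beta)$, on the lens, and on the rest of $[-R,R]$, respectively. Outside fixed disks around $\alpha$ and $\beta$, the last two are exponentially close to $I$. The outside parametrix is
\[
P^{(\infty)}=N^{-1}\Big(\frac{z-\beta}{z-\alpha}\Big)^{-\sigma_3/4}N .
\]
Since $h$ has a simple zero at $\alpha$, the usual Airy parametrix applies there.

Near $\beta$, define a conformal map $f(z)=c(z-\beta)+\cdots$ and analytic functions $t_j(z)$ by
\[
\frac2{4k+3}f(z)^{2k+3/2}=\sum_{j\ge2k+1}\phi_j(z-\beta)^{j+1/2},\qquad
t_j(z)=t_j\Big(\frac{c(z-\beta)}{f(z)}\Big)^{j+1/2}.
\]
By \eqref{defphi}--\eqref{eta}, we have exactly $n\phi(z)=\theta(\omega f(z);t(z))$. Take the disk so small that $t(z)$ stays in the neighborhood of $t$ where $\Phi$ exists. Inside it, let the lens follow the preimages under $f$ of the rays for $\Phi$. Put
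\[
P(z)=\mathsf E(z)\,\Phi(\omega f(z);t(z))\,e^{n\phi(z)\sigma_3},\qquad \mathsf E=P^{(\infty)}N^{-1}(\omega f)^{\sigma_3/4}.
\]
Then $\mathsf E$ is analytic, $P$ has the jumps of $\mathsf S$, and $P(P^{(\infty)})^{-1}=I+O(\omega^{-1/2})$ on the boundary of the disk. By the small norm theory, the quotient $\mathsf R$ of $\mathsf S$ by the parametrices is $I+O(\omega^{-1/2})$. We draw two consequences.

First, the Stieltjes transforms of $\psi_n^2\,dx$ and $\psi_{n-1}^2\,dx$ are constant multiples of $\mathsf Y_{11}\mathsf Y_{12}$ and $\mathsf Y_{21}\mathsf Y_{22}$. For large $|z|$, these products converge to the corresponding products for $P^{(\infty)}$, which are nonzero multiples of $1/r(z)$. Both measures thus converge to an arcsine law. Hence
\begin{equation}\label{noatom}
m_n(\cI_n)\to0\qquad\text{whenever }|\cI_n|\to0 .
\end{equation}

Second, let $\varphi(x)=(\Phi_1,\Phi_2)^T(\omega f(x);t(x))$. For real $x,y$ near $\beta$, undoing the transformations gives
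\[
K_n(x,y)=\frac{(-\varphi_2(y),\varphi_1(y))\,(\mathsf{RE})(y)^{-1}(\mathsf{RE})(x)\,\varphi(x)}{2\pi i(x-y)} .
\]
The matrix in the middle is $I+O(\omega^{1/2}|x-y|)$. Consequently, locally uniformly,
\begin{equation}\label{kerlim}
\frac1{c\omega}K_n\Big(\beta+\frac u{c\omega},\beta+\frac v{c\omega}\Big)\to K^{(k)}(u,v;t).
\end{equation}
By condition (c) for $\Phi$ and Cauchy's estimates, the diagonal of the left side is at most $C_se^{-u}$ for $u\ge s$, as long as the argument stays in a small fixed neighborhood of $\beta$. On the rest of $[\beta,R]$, $K_n(x,x)$ carries the factor $e^{-2n\phi(x)}$ and is exponentially small in $n$. Hadamard's inequality and dominated convergence in the Fredholm series now give \eqref{limit} for $\QQ_n$. They also give convergence of the point process.

\subsection{Proof of Theorem \ref{thm:edge}}

By \eqref{TV} and \eqref{noatom}, $d_{\cI_n}(\PP_n,\QQ_n)\to0$ whenever $|\cI_n|\to0$. Take $\cI_n=[\beta_n-\omega^{-1/2},\beta_n+\omega^{-1/2}]$. After rescaling these intervals exhaust the line, so the convergence of the point process passes from $\QQ_n$ to $\PP_n$.

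Under $\QQ_n$, the probability of an eigenvalue to the right of $\cI_n$ tends to zero. By Theorem \ref{thm:main}(a), the same is true under $\PP_n$. This proves \eqref{limit}. \qed

\section{The correction for Wigner matrices}\label{sec:wigner}

We now prove Theorem \ref{thm:wigner}. Fix $R\ge R_0+1$. Extend the elements of $\fA$ to all Hermitian matrices by first projecting $M$ onto the convex set $\|M\|\le R$. The extensions are bounded, Lipschitz and equivariant. We claim that, uniformly in $|z|<3R$,
\begin{equation}\label{EQ}
\E_{\PP_n}\tr Q(z)=O(1).
\end{equation}
We may assume that $n$ is large. Outside an event of probability $O(n^{-10})$, we have $\|M\|\le R-1$, $\|B\|\le C_1\ep$ and $\max|M_{ij}|\le n^{-1/4}$. The pointwise estimates below refer to this good event. Its complement is negligible in every expectation. By \eqref{defS},
\begin{equation}\label{trQ}
\tr Q=\sum_{i\ne j}\Big(B_{ij}G_{ji}+\frac1nJ_{ij}H_{jj}G_{ii}\Big)+\sum_iB_{ii}G_{ii}+O(1).
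\end{equation}

Integration by parts gives $\E B_{ii}=-\E M_{ii}=0$, and hence $\E B_{ii}^2=O(1/n)$. Setting $M_{ii}$ to zero changes $G_{ii}$ by $O(|M_{ii}|)$ and makes it independent of $B_{ii}$. So the last sum in \eqref{trQ} has mean $O(1)$.

Fix $i\ne j$, and write $x=\sqrt nM_{ij}$, $y=\sqrt nB_{ij}$. A superscript $0$ will mean that $M_{ij}$ and $M_{ji}$ have been set to zero. Put
\[
\delta=\frac{1+|x|}{\sqrt n}+\sum_{P\in\{G,H,Q,QZ\}}\big(|P_{ij}|+|P_{ji}|\big).
\]
Lemma \ref{lem:LSI}, applied conditionally on the spectrum, gives $\E\delta^4=O(n^{-2})$. Along the segment from $M^0$ to $M$, the entries in this sum remain $O(\delta)$, and \eqref{diff} holds.

Let $A$ be Hermitian, of norm $1$, and supported on the positions $(i,j)$ and $(j,i)$. Taking trace norms in \eqref{diff} and \eqref{Xeq} gives $\|X\|_1+\|dH\|_1\le C$. By \eqref{diff} and \eqref{Sbound}, $|dg|+\|X-X_0\|=O(1/n)$. Moreover, $X_0-dB[A]$ is supported on $\{i,j\}^2$. Its diagonal entries are $O(\delta)$ and its off-diagonal entries are $O(\delta^2)$. It follows from \eqref{diff} that the $(i,i)$ and $(j,j)$ entries of $dG$, $dH$, $dQ$ are $O(\delta)$, and that
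\[
dG_{ji}=G_{jj}A_{ji}Q_{ii}-H_{jj}\,dB_{ji}\,G_{ii}+O(\delta^2).
\]
Integrate along the segment. The diagonal entries just mentioned change by $O(\delta^2)$, and
\[
G_{ji}=G^0_{ji}+n^{-1/2}\big(\bar x\,G^0_{jj}Q^0_{ii}-\bar y\,H^0_{jj}G^0_{ii}\big)+O(\delta^3).
\]
Now $M^0$ is independent of $x$, $\E y=0$, and $B_{ij}=O(\delta)$. The $(i,j)$ term of \eqref{trQ} therefore has mean
\[
\frac1n\,\E[\bar xy]\ \E[G^0_{jj}Q^0_{ii}]+\frac1n\,\E\big[J_{ij}-|y|^2\big]\ \E[H^0_{jj}G^0_{ii}]+O(n^{-2}).
\]
Integration by parts in the law of $x$ gives $\E[(\bar x+\bar y)f(x)]=\E\,\partial f(x)$. With $f=x$ and $\E|x|^2=1$, this yields $\E[\bar xy]=0$. With $f=y$, it then yields $\E|y|^2=\E J_{ij}$. Both main terms vanish, and \eqref{EQ} follows.

By \eqref{EQ}, $\int nF_\lb(z)\rho\,d\QQ_n=O(1)$. The functions $\rho$ and $\kappa$ in Section \ref{sec:proofmain} are bounded in $L^2(\QQ_n)$. So \eqref{kappa} gives $n|\Psi'|\le C$ on $[-R,R]$.

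Let $\QQ_n^0$ be the eigenvalue law of the GUE restricted to $[-R,R]$. Its density with respect to $\QQ_n$ is proportional to $e^{n\sum\Psi(\lb_a)}$, and is bounded in $L^2(\QQ_n)$ by Lemma \ref{lem:FKG}. Hence $\kappa$ has bounded mean under $\QQ_n^0$. Since $|\partial_{\lb_a}\log\cZ|\le\kappa+C$, Proposition \ref{prop:bounded} applies to $\QQ_n^0$ with $E=-\log\cZ$. Finally, \eqref{noatom} holds for $\QQ_n^0$ by Section \ref{sec:RH} with $k=0$, and Lemma \ref{lem:confine} removes the restriction to $[-R,R]$ in both ensembles. This proves Theorem \ref{thm:wigner}. \qed

\end{document}
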